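\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\dbar}
\newcommand{\hcal}{\mathcal H}
\newcommand{\mcal}{\mathcal M}
\newcommand{\vcal}{\mathcal V}
\newcommand{\ucal}{\mathcal U}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sh}{\mathsf h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title[Logarithmic Bergman kernels of all orders]{Logarithmic Bergman kernels of all orders and the two tails of a Poisson law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

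\begin{abstract}
We find the Bergman kernel of the sections of $L^k$ that vanish to order $\ell$ along a submanifold, uniformly in the point and in $1\le\ell\le\epsilon k$. Its ratio to the full Bergman kernel is a Poisson tail, with the sharp relative error $O(\sqrt\ell/k)$. For real-analytic metrics we also find the exponentially small difference of the two kernels in a fixed neighborhood of the submanifold. For a generic smooth metric, the Gaussian bound on this difference fails beyond distances of order $\sqrt{\log k/k}$. We apply the first result to conditioned Gaussian sections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact complex manifold $M$ of dimension $m$ and a line bundle $L$ with a smooth Hermitian metric $h$ of positive curvature. Put $\omega=\frac i2\Theta_h$, and give $H^0(M,L^k)$ the inner product defined by $h$ and $\omega^m/m!$. Its Bergman kernel on the diagonal satisfies $\rho_k=(k/\pi)^m(1+O(1/k))$ \cite{Ze}. Fix a closed complex submanifold $V$ of codimension $d\ge1$, and write $r$ for the distance from $y\in M$ to $V$. Let $\hcal_{k,\ell}$ be the space of sections vanishing to order at least $\ell$ along $V$, and let $\rho_{k,\ell}$ be its Bergman kernel. Thus $\rho_{k,1}$ is the logarithmic Bergman kernel of Sun \cite{S1}.

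The main theorem of \cite{S1} has two parts. For $kr^2\le\frac12\log k$ it gives $\rho_{k,1}/\rho_k\sim1-e^{-kr^2}$, with relative error $k^{-1/2+o(1)}$. In the ``neck'' $\frac12\log k<kr^2<(\log k)^2$ it states that $1-\rho_{k,1}/\rho_k=O(e^{-kr^2})$. Finski \cite{F1,F2} then obtained complete expansions for each fixed $\ell$. Their remainders are polynomially small, so they determine $1-\rho_{k,\ell}/\rho_k$ only for $kr^2=O(\log k)$.

We extend both parts to all orders up to a fixed multiple of $k$, keeping the errors relative. The function $1-e^{-x}$ is replaced by the Poisson tail
$$P(\ell,x)=e^{-x}\sum_{j\ge\ell}\frac{x^j}{j!},\qquad P(\ell,\infty)=1,$$
and $r^2$ has to be corrected. For $u\ge0$ let $\Phi(y,u)$ be the geodesic ray of K\"ahler potentials attached to $V$. By Ross and Witt Nystr\"om \cite{RW}, it is smooth as long as $\mu=\partial_u\Phi$ stays below a number $\Lambda>0$, the canonical radius (see theorem \ref{RW}). Put $\nu=\partial_u^2\Phi$ and $\mu(y)=\mu(y,0)$, with $\mu(y)=\infty$ outside the tube where this is defined. One has $\mu(y)=r^2+O(r^4)$.

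Write $t=\ell/k$. If $\mu(y,u)=t$ with $u\ne0$, we define $\xi>0$ and $a$ by
\begin{equation}\label{xi}
t\log\frac t\xi-t+\xi=tu-\Phi(y,u),\qquad a=b\,\sqrt{\frac t\nu}\;\frac{1-\xi/t}{1-e^{-u}}.
\end{equation}
Here $t-\xi$ has the sign of $u$, and $b=b(y,u)>0$ is the explicit function \eqref{b}. Fix $0<\epsilon<T<\Lambda$. If $t\le\mu(y)\le T$, we define $\tilde\xi$ by
\begin{equation}\label{xit}
(\tilde\xi-t)/\sqrt{\tilde\xi}=(\mu-t)/\sqrt\nu
\end{equation}
at $u=0$. If $\mu(y)>T$ we put $\tilde\xi=\infty$.

\begin{theo}\label{main1}
Uniformly for $1\le\ell\le\epsilon k$ and $y\notin V$, as $k\to\infty$:
\begin{itemize}
\item when $\mu(y)<t$, we have
$$\frac{\rho_{k,\ell}}{\rho_k}(y)=a\,P(\ell,k\xi)\Big(1+O\Big(\frac{\sqrt\ell}k\Big)\Big),$$
and $a=e^{O(t)}$, $\xi=r^2e^{O(t)}$;
\item when $\mu(y)\ge t$, we have
$$\frac{\rho_{k,\ell}}{\rho_k}(y)=P(\ell,k\tilde\xi)\Big(1+O\Big(\frac{\sqrt\ell}k\Big)\Big),$$
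and $\tilde\xi=r^2e^{O(r^2)}$ if $\mu(y)\le T$.
\end{itemize}
\end{theo}

The error is attained both for $\ell=1$ and for $\ell\asymp k$, and the theorem is false for $\epsilon=\Lambda$ in general (section \ref{secP}).

Where $\mu(y)>t$, the small quantity is the other tail $1-\rho_{k,\ell}/\rho_k$. Suppose that $h$ is real-analytic, and let $D(x,y)$ be Calabi's diastasis. For $y$ near $V$ we extend the ray to negative times by
$$\Phi(y,u)=-\min_{x\text{ near }y}\big(D(x,y)+\Phi(x,-u)\big),\qquad u<0.$$
Then \eqref{xi} also defines $\xi$ and $a$ when $\mu(y)>t$.

\begin{theo}\label{main2}
If $h$ is real-analytic, there is $\delta>0$ such that, uniformly for $r\le\delta$ and $1\le\ell\le k\mu(y)-1$,
$$1-\frac{\rho_{k,\ell}}{\rho_k}(y)=a\,\big(1-P(\ell,k\xi)\big)\big(1+O(k^{-1/2})\big),$$
and $a=e^{O(r^2)}$, $\xi=r^2e^{O(r^2)}$. In particular, for all $r\le\delta$,
$$1-\frac{\rho_{k,1}}{\rho_k}(y)=e^{-kD_V(y)}\big(1+O(r^2+k^{-1/2})\big),$$
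where $D_V(y)=\min_{x\in V}D(x,y)=r^2+O(r^4)$.
\end{theo}

In the remaining band $\ell\le k\mu(y)\le\ell+1$ both tails are of order one, and theorem \ref{main1} gives both. Theorem \ref{main2} cannot be extended to smooth metrics.

\begin{theo}\label{main3}
Let $A_k\to\infty$. For all $h$ outside a meager set of smooth positively curved metrics on $L$, the sequence
$$\sup\big\{e^{kr^2}\big(1-\rho_{k,1}/\rho_k\big)(y):\ kr^2<A_k\log k\big\}$$
is unbounded.
\end{theo}

For constant $A_k$ this sequence is bounded, by \cite{F1}. Taking $A_k=\log k$, we see that the neck estimate of \cite{S1} holds for analytic metrics and fails for generic smooth ones.

We compare these results with the work on partial Bergman kernels, where $t$ is fixed. The forbidden region was studied in \cite{Be,CM}. The error-function law at its boundary was proved under circle or torus symmetry in \cite{RS,ZZ,S2}. Expansions inside it were obtained for toric data in \cite{SZ}, and for analytic weights in one variable in \cite{HW}. Without symmetry, the order of vanishing is a Toeplitz operator to leading order \cite{F3}. For $\ell=1$, theorems \ref{main1} and \ref{main2} can also be reached from \cite{F1,F2} and the known off-diagonal asymptotics. What is new in them is that both tails are found with relative error, uniformly in $\ell$. We do not treat singular $V$, and we do not claim that the error in theorem \ref{main2} is optimal for small $\ell$.

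Theorem \ref{main1} shows how long the Riemannian distance is the right variable.

\begin{cor}\label{cor1}
Uniformly on $M$,
\begin{align*}
\rho_{k,\ell}/\rho_k&=P(\ell,kr^2)+O(\ell^{3/2}/k)&&(1\le\ell\le\epsilon k),\\
\rho_{k,\ell}/\rho_k&=P(\ell,kr^2)\big(1+O(\ell^2/k)\big)&&(1\le\ell\le\sqrt k).
\end{align*}
\end{cor}

The resulting thresholds $\ell=o(k^{2/3})$ and $\ell=o(k^{1/2})$ are sharp. Next, let $\mathbf Z_{k,\ell}$ be the expected zero current of a Gaussian section of $L^k$ conditioned to lie in $\hcal_{k,\ell}$. Let $\mathcal P_{k,\ell}$ denote the main term of theorem \ref{main1}.

\begin{cor}\label{cor2}
For $1\le\ell\le\epsilon k$ and every smooth $(m-1,m-1)$-form $f$,
$$\mathbf Z_{k,\ell}(f)=\frac k\pi\int_M\omega\wedge f+\frac i{2\pi}\int_M\log\mathcal P_{k,\ell}\;\ddbar f+O\Big(\frac{\sqrt\ell}k\Big)\|\ddbar f\|_{L^1}.$$
\end{cor}

The proofs compute the generating function of the graded pieces $\rho_{k,j}-\rho_{k,j+1}$ by means of a Gaussian beam \cite{Ra} along one holomorphic disc of the geodesic. We borrow several ideas. The view of a geodesic as a bundle of Bergman spaces over the disc is that of Berndtsson \cite{Bn}. Hedenmalm and Wennman \cite{HW} solve a Riemann--Hilbert problem at each order, and then correct by $\dbar$, in one variable. The tails are extracted by exponential tilting, as in \cite{BR}. Theorem \ref{main3} is in the spirit of Christ's examples of slow off-diagonal decay \cite{Chr}.

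Section \ref{secP} contains the examples and section \ref{secS} the geometry. The beam is built in section \ref{secB} and evaluated in section \ref{secG}. We prove theorems \ref{main1} and \ref{main2} and the corollaries in section \ref{secV}, and theorem \ref{main3} in section \ref{secN}.

\section{Complex projective space as a model}\label{secP}

Let $V$ be a linear subspace of $\CP^m$, and give $L=\mathcal O(1)$ the Fubini--Study metric. Monomials are orthogonal, so
$$\frac{\rho_{k,\ell}}{\rho_k}=\sum_{j\ge\ell}\binom kj(\sin^2r)^j(\cos^2r)^{k-j}.$$
Here $\Phi=\log(\cos^2r+e^u\sin^2r)$ and $\mu(y)=\sin^2r$.

At $\mu(y)=t$ we have $\tilde\xi=t$. For $\ell=1$ the difference $\rho_{k,\ell}/\rho_k-P(\ell,\ell)$ is asymptotic to $1/(2ek)$. For fixed $t\in(0,1)$, the Edgeworth expansions of the two laws show that it is asymptotic to
$$\frac1{3\sqrt{2\pi\ell}}\Big(\frac{1+t}{\sqrt{1-t}}-1\Big).$$
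So the error in theorem \ref{main1} is attained.

As $r\to0$, the quotient of $\rho_{k,\ell}/\rho_k$ by $P(\ell,kr^2)$ tends to $\prod_{j<\ell}(1-j/k)$. At $kr^2=\ell=o(k)$, the binomial mean differs from $\ell$ by about $\ell^{3/2}/(3k)$ standard deviations. So the thresholds in corollary \ref{cor1} are sharp.

Now let $V$ be a point of $\CP^1\times\CP^1$ and $L=\mathcal O(1,1)$. Then $\rho_{k,\ell}/\rho_k$ is the probability that $X_1+X_2\ge\ell$, for independent binomial variables with parameters $(k,s_i)$, where $s_i=\sin^2r_i$. The ray $\sum_i\log(1-s_i+s_ie^u)$ shows that $\Lambda\ge1$.

Take $\ell=k$ and $s_1+s_2=1$ with $0<s_1<1$. At each such point the ratio tends to $\frac12$. If it is asymptotic to $aP(k,k\xi)$ with $a,\xi$ independent of $k$, then either $\xi=a=1$, or $\xi>1$ and $a=\frac12$. In both cases $aP(k,k\xi)\le P(k,k)$, which tends to $\frac12$. But for fixed $k$ the ratio tends to $1$ as $s_1\to1$. So no uniform formula of this kind holds at $t=1$, and $\Lambda=1$.

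\section{Setting-up for the general case}\label{secS}

Let $\tau:\mcal\to\C$ be the deformation of $M$ to the normal bundle $N_V$. Its fiber $M_\tau$ is $M$ for $\tau\ne0$, and $N_V$ for $\tau=0$. Coordinates $(x,x')$ on $M$ with $V=\{x'=0\}$ give coordinates $(x,w,\tau)$ on $\mcal$, with $x'=\tau w$. Put $\vcal=\{w=0\}$. We work over $|\tau|\le1$, and we pull back $L$, $h$ and $\omega$ without changing the notation.

The circle acts by $R_\theta(x,w,\tau)=(x,e^{i\theta}w,e^{-i\theta}\tau)$. We write invariant functions in terms of $y\in M$ and $u=-\log|\tau|^2$. The vector field $\partial_u=\Re(w\partial_w-\tau\partial_\tau)$ is smooth on $\mcal$. For $s\in H^0(M,L^k)$, the section $\tau^{-j}s$ is holomorphic near $\vcal$, and then on $\mcal$, exactly when $s\in\hcal_{k,j}$. Here $\hcal_{k,j}=H^0(M,L^k)$ for $j\le0$.

\begin{theo}[{\cite[Theorems 1.2, 1.4, 1.6]{RW}}]\label{RW}
There are $\Lambda>0$, an invariant open neighborhood $\ucal$ of $\vcal$, and a smooth invariant function $\Phi$ on $\ucal$ vanishing for $|\tau|=1$, with the following properties. The form $\Omega=\omega+\frac i2\ddbar\Phi$ is positive on the fibers, and $\Omega^{m+1}=0$. The leaves of $\ker\Omega$ are holomorphic sections over the closed disc, and $\vcal$ is a union of leaves. The function $\mu=\partial_u\Phi$ is constant on leaves, takes values in $[0,\Lambda)$, and vanishes exactly on $\vcal$. The set $\{\mu\le T\}$ is compact for each $T<\Lambda$.
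\end{theo}

We use the solution with the largest $\Lambda$. On $\ucal$ we give $L$ the metric $he^{-\Phi}$, and call $\varphi=-\log|e|^2$ the weight of a holomorphic frame $e$. In a chart $(Z,\tau)$, the equation of $\ker\Omega$ says that along each leaf $\varphi$ is harmonic, while $Z$ and $\Xi=\partial_Z\varphi$ are holomorphic. The maximum principle on the leaves gives
\begin{equation}\label{max}
\sup_{\ucal}|\tau^{-j}s|\le\sup_M|s|_h\le Ck^{m/2}\|s\|\qquad(s\in\hcal_{k,j}).
\end{equation}
A \emph{Jacobi field} along a leaf is the derivative $(\dot Z,\dot\Xi)$ of $(Z,\Xi)$ in a real one-parameter family of leaves. It is holomorphic in $\tau$. We write $A^\infty$ for the functions that are holomorphic on the disc and smooth on its closure.

The space of leaves is equivariantly an open subset of $N_V$. Hence the orbit of a point $Y\notin\vcal$ is transverse to the leaf of $Y$ and meets it only at $Y$. Since $\nu=\partial_u^2\Phi$ is a positive multiple of the squared $\Omega$-norm of the generator of the action, $\nu>0$ off $\vcal$.

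At $x_0\in V$, take K\"ahler normal coordinates, write $V$ as a graph over its tangent space, and subtract the graph function from the normal coordinates. We obtain an \emph{adapted} chart and frame $e_0$, with
\begin{equation}\label{adapted}
-\log|e_0|_h^2=|x|^2+|x'|^2+2\Re\big(\bar x'\cdot\II(x)\big)+O(4).
\end{equation}
Here $\II$ is a holomorphic quadratic map, and $O(n)$ denotes terms of order at least $n$. These data can be chosen locally smooth in $x_0$. Each $Y$ near $\vcal$ equals $(0,w_0,\sigma)$ in the chart of a unique nearby $x_0$, which depends smoothly on $Y$. The point $(0,x')\in M$ has $r=|x'|+O(|x'|^3)$.

\begin{lem}\label{near}
Let $Z=(x,w)$, and let $\varphi_0$ be the weight of $e_0$. Along the leaf of $Y=(0,w_0,\sigma)$ we have, with all derivatives in $\tau$,
$$Z=(0,w_0)+O(|w_0|^3),\qquad\Xi=(0,\bar w_0)+O(|w_0|^3),$$
and $\varphi_0=|w_0|^2+O(|w_0|^4)$. Jacobi fields of unit size are constant up to $O(|w_0|)$, and satisfy
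$$\dot\Xi=\overline{\dot Z}+O(|w_0|),\qquad\dot\Xi_w(\tau)=\overline{\dot w(\sigma)}+O(|w_0|^2).$$
Moreover, on $\{0<\mu\le T\}$ for any $T<\Lambda$,
\begin{equation}\label{munu}
\nu=\mu e^{O(\mu)},\qquad\partial_u\nu=\nu(1+O(\mu)),\qquad\mu(y)=r^2e^{O(r^2)}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $F,G\in A^\infty$ and $G-\bar F=O(\eta)$ in $C^\infty(S^1)$. By Fourier series, $F$ and $\bar G$ equal the same constant up to $O(\eta)$.

On $|\tau|=1$, \eqref{adapted} gives $\Xi=\bar Z+O(|x||Z|+|Z|^3)$. The leaf is $O(|w_0|)$ by smooth dependence on $Y$. The remark above gives $Z=(0,w_0)+O(|w_0|^2)$, and a second application gives the first two formulas. The third holds on the circle, hence on the disc by harmonicity. For Jacobi fields, apply the remark to the linearizations of $\Xi=\bar Z+O(2)$ and of $\Xi_w=\bar w+\tau\overline{\II(x)}+O(3)$.

It follows that
\begin{equation}\label{Phi4}
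\Phi(0,w,\tau)=(1-|\tau|^2)|w|^2+O(|w|^4).
\end{equation}
Applying $\partial_u$, we see that $\mu$, $\nu$ and $\partial_u\nu$ all equal $|w_0|^2+O(|w_0|^4)$ at $Y$. This proves \eqref{munu} near $\vcal$. Elsewhere it holds by compactness.
\end{proof}

Let $0<t<\Lambda$ and $y\notin V$. The function $\mu(y,u)$ increases with $u$, and the point $(y,u)$ leaves every compact subset of $\mcal$ as $u\to\infty$. So if $\mu(y)<t$, there is a unique $u_t$ with $\mu(y,u_t)=t$. Put $\psi_t(y)=\Phi(y,u_t)-tu_t$ in this case, and $\psi_t(y)=0$ otherwise. Fix $T'\in(T,\Lambda)$. On $M\times\{0<|\tau|\le1\}$, let $\tilde\Phi=\Phi$ on $\{\mu\le T'\}$ and $\tilde\Phi=\psi_{T'}+T'u$ elsewhere.

\begin{lem}\label{psh}
The functions $\psi_t$ and $\tilde\Phi$ are $\omega$-plurisubharmonic. Also $\psi_t\le0$, $\psi_t=t\log r^2+O(1)$, and $0\le\partial_u\tilde\Phi\le T'$.
\end{lem}

\begin{proof}
Both functions are piecewise smooth with locally Lipschitz differentials, $\psi_t$ away from $V$. Where $u_t>0$ we have $\ddbar\psi_t=\ddbar\Phi-\partial\mu\wedge\dbar\mu/\nu$, with derivatives taken in $y$. So $\omega+\frac i2\ddbar\psi_t$ is a Schur complement of $\Omega\ge0$; this is Kiselman's minimum principle. On the compact set $\{\mu=t\}$ we have $r\asymp|\tau|$, which gives the pole. The inequalities follow from the monotonicity of $\mu$.
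\end{proof}

Fix $k_0$ such that $L^{k_0}\otimes K_M^{-1}$ is positive. We use H\"ormander's estimate in the form of \cite[Th\'eor\`eme 5.1]{De}. It allows singular semipositive weights on a manifold carrying a complete K\"ahler metric, and measures the datum by the absolutely continuous part of the curvature.

\begin{lem}\label{far}
If $\mu(y)>T$ and $\ell\le\epsilon k$, then $\rho_{k,\ell}/\rho_k=1-O(k^{-\infty})$ at $y$.
\end{lem}

\begin{proof}
Take $\epsilon<T_0<T$. Let $\chi$ be a cutoff equal to $0$ on $\{\mu\le T_0\}$ and to $1$ near $\{\mu\ge T\}$. The unit peak section $s_y$ is $O(k^{-\infty})$ where $\chi\ne1$. Correct $\chi s_y$ to a holomorphic section $s$, using the weight $(k-k_0)\psi_{T_0}$. This weight is nonpositive, and zero where $\chi\neq0$, so $\|s-s_y\|=O(k^{-\infty})$. Its pole forces $s$ to vanish to order greater than $(k-k_0)T_0-d\ge\ell$.
\end{proof}

Suppose now that $h$ is real-analytic. Let $\mathbf k_y$ be the section that reproduces the value at $y$ in a unit frame, and let $\mathbf e_y$ be a local holomorphic frame with $|\mathbf e_y|_h^2=e^{-D(\cdot,y)}$. By \cite{RSV,Ch}, there is $c_0>0$ such that, for a suitable phase of $\mathbf e_y$,
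\begin{equation}\label{analytic}
\mathbf k_y=(k/\pi)^m\alpha_k\,\mathbf e_y^k+O(e^{-c_0k})
\end{equation}
on a ball of fixed radius about $y$, and $\mathbf k_y=O(e^{-c_0k})$ outside it. The function $\alpha_k$ is holomorphic, and has a uniform asymptotic expansion in powers of $1/k$ with leading term $1$.

\begin{lem}\label{negative}
For small $r$ and $|\sigma|\le1$, the function $D(\cdot,y)+\Phi$ on $M_\sigma$ has a unique local minimum $Y$ near the point of $\vcal$ closest to $y$. It is nondegenerate and smooth in $(y,\sigma)$. The minimum value is $-F(y,|\sigma|^2)$, where $F$ is smooth and
$$F(y,s)=(s-1)r^2+O(r^4),\qquad F(y,0)=-D_V(y),\qquad F(y,1)=0.$$
The function $\Phi(y,u)=F(y,e^u)$, $u<0$, satisfies \eqref{munu}, and $\mu(y,u)=\mu(Y)\asymp e^ur^2$.
\end{lem}

\begin{proof}
Use the adapted chart in which $y=(0,x_0')$. By lemma \ref{near}, the quadratic part of $D+\Phi$ in $(x,w,x_0')$ is
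$$|x|^2+|w-\bar\sigma x_0'|^2+(1-|\sigma|^2)|x_0'|^2.$$
The cubic part vanishes for $x=0$, by \eqref{adapted} and \eqref{Phi4}. This gives $Y$ and the expansion of the minimum. The minimum is smooth and radial in $\sigma$, hence smooth in $|\sigma|^2$ by Whitney's theorem. For $\sigma=0$ it is attained on $w=0$, and for $|\sigma|=1$ it is attained at $y$.

The expansion can be differentiated in $s$. Thus $\mu=sF_s\asymp sr^2$, while $\nu-\mu$ and $\partial_u\nu-\nu$ are $O(s^2r^4)$. Differentiating the minimum in $u$ gives $\mu(y,u)=\mu(Y)$.
\end{proof}

In the proof of proposition \ref{gen} we will see that $Y$ is the global minimum used in the introduction.

\section{Calculations near a leaf}\label{secB}

Let $Y\in M_\sigma$ with $\mu(Y)\le T$. Let $e_\sigma$ be a holomorphic frame of $L$ on $M_\sigma$ near $Y$, whose weight has a nondegenerate minimum $0$ at $Y$. All constructions below depend smoothly on these data, locally, so all estimates are uniform in compact families.

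\begin{lem}\label{normal}
Near the leaf of $Y$ there are holomorphic coordinates $(z,\tau)$, smooth up to $|\tau|=1$, and a frame $e$ extending $e_\sigma$, such that the leaf is $\{z=0\}$ and the weight is $\varphi=q_\tau(z)+O(|z|^3)$. The quadratic form $q_\tau$ is given by
$$q_\tau(\zeta+K_\tau\bar\zeta)=|\zeta|^2+\Re(\bar\zeta\cdot K_\tau\bar\zeta)\qquad(\zeta\in\C^m),$$
where $K_\tau$ is a symmetric matrix with entries in $A^\infty$ and $\|K_\tau\|<1$. The map $\zeta\mapsto\zeta+K_\tau\bar\zeta$ carries the standard symplectic form to the restriction of $\Omega$ to the fiber at $z=0$. If $q_\sigma$ is Hermitian, then $K_\sigma=0$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.2]{Fo}, a section of a holomorphic submersion over the closed disc has a Stein neighborhood that is fiberwise biholomorphic to a set with convex fibers in a vector bundle. This gives a chart $(Z,\tau)$ and a frame near the leaf. Near $\vcal$ we use the adapted ones.

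Put $Z'=Z-Z(\tau)$. Multiply the frame by a holomorphic function of $Z'$, so that it extends $e_\sigma$. Then multiply it by $\exp(f_0(\tau)+\Xi(\tau)\cdot Z')$, where $2\Re f_0$ is the weight on the leaf and $f_0(\sigma)=0$. The weight is now a quadratic form $q_\tau(Z')$ up to $O(|Z'|^3)$, and Jacobi fields satisfy $\dot\Xi=\partial q_\tau(\dot Z)$. If $H_\tau$ is the Levi form of $q_\tau$, then
$$\dot\Xi_1\cdot\dot Z_2-\dot\Xi_2\cdot\dot Z_1=2i\Im H_\tau(\dot Z_2,\dot Z_1).$$
This is holomorphic and purely imaginary, hence constant.

Parametrize Jacobi fields by $\zeta=\overline{\dot\Xi(\sigma)}$, and write
$$\dot Z=A\zeta+A'\bar\zeta,\qquad\dot\Xi=C\zeta+C'\bar\zeta,$$
so that $C_\sigma=0$. The identity at $\sigma$ shows that $A_\sigma$ is Hermitian and $A'_\sigma$ is symmetric. Since $q_\sigma=\Re(\dot Z\cdot\dot\Xi)$ is positive, $A_\sigma>0$. After a linear change of $\zeta$, the constant above is therefore $\bar\zeta_1\cdot\zeta_2-\bar\zeta_2\cdot\zeta_1$. It follows that $A^TC$ is symmetric and $A^TC'-C^TA'=1$. Taking $\zeta_2=i\zeta_1$ gives
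$$|A\zeta|_H^2-|A'\bar\zeta|_H^2=|\zeta|^2.$$

So $A$ is invertible, and $\Gamma=CA^{-1}$ is symmetric. Multiply the frame by $\exp(\frac12Z'\cdot\Gamma Z')$, and put $z=A^{-1}Z'$ and $K=A^{-1}A'$. The Jacobi fields become $(\zeta+K\bar\zeta,\bar\zeta)$. This gives the formula for $q_\tau$ and the symmetry of $K$. By Takagi's factorization, $K\bar\zeta=\|K\|\zeta$ for some $\zeta\ne0$, and the last display gives $\|K\|<1$.
\end{proof}

Put $n(\tau)=\det(1-K_\tau\bar K_\tau)^{-1/2}$. Let $o\in A^\infty$ be the zero-free function with $|o|^2=n$ on the circle and $o(\sigma)>0$. Let $\chi(z)$ be a cutoff equal to $1$ near $0$, supported where $\varphi\ge c|z|^2$ and $\mu<T'$. A \emph{beam} is a section
\begin{equation}\label{beam}
B=\Big(\frac k\pi\Big)^m\chi(z)\sum_{j=0}^Jk^{-j/2}U_j(\sqrt k\,z,\tau)\,e^k,
\end{equation}
where the $U_j$ are polynomials in $z$ with coefficients in $A^\infty$. Clearly $\dbar B=O(e^{-ck})$. We write $S_\tau$ for the restriction of a section $S$ to $M_\tau$.

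\begin{prop}\label{dual}
For each $J$ there is a beam with the following property. For every holomorphic section $S$ of $L^k$ over $|\tau|\le1$ with $|S|\le1$ on $\ucal$, there is a function $\mathcal L_S$, holomorphic on the disc and continuous on its closure, such that
$$\langle S_\tau,B_\tau\rangle=\mathcal L_S(\tau)+O(k^{-J/2})\qquad(|\tau|=1).$$
Either of the following normalizations can be imposed.
\begin{itemize}
\item[(a)] If $K_\sigma=0$, then $\mathcal L_S(\sigma)=S(Y)/e(Y)^k+O(k^{-J/2})$. In this case $U_0=1/(o(\sigma)o)$.
\item[(b)] The polynomials $U_j(\cdot,\sigma)$ are prescribed, with $U_0(\cdot,\sigma)=1$. In this case $U_0=o(\sigma)/o$.
\end{itemize}
\end{prop}

\begin{proof}
We work in $L^2(\C^m_\zeta)$, with Lebesgue measure divided by $\pi^m$. Put $z=\zeta+K\bar\zeta$ and
$$\sh_0=e^{-\frac12|\zeta|^2-\frac12\bar\zeta\cdot K\bar\zeta},\qquad\sa=\partial_\zeta+\tfrac12\bar\zeta,\qquad\sbb=\partial_{\bar\zeta}-K\partial_\zeta+\tfrac12z.$$
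Then $|\sh_0|^2=e^{-q}$, $\|\sh_0\|^2=n$ and $\sa\sh_0=0$. Also $\sbb(F(z)\sh_0)=0$ for holomorphic $F$. The only nonzero commutators among these operators and their adjoints are $[\sa_i,\sa_j^*]=\delta_{ij}$ and $[\sbb_i,\sbb_j^*]=(1-K\bar K)_{ij}$. So, after a linear change of $\sbb$, the functions $\sa^{*\alpha}\sbb^{*\beta}\sh_0$ are the Hermite basis of a harmonic oscillator on $\mathbb R^{2m}$.

Let $\Pi$ be the projection onto the closed span of the functions $\sh_\alpha=\sa^{*\alpha}\sh_0$. We use four facts.
\begin{itemize}
\item[(1)] $\sh_\alpha=(z^\alpha+\text{lower terms})\sh_0$ with coefficients in $A^\infty$, because $\sa^*(F\sh_0)=(zF-K\partial F)\sh_0$.
\item[(2)] If $R(\zeta,\bar\zeta)$ is a polynomial, then $\Pi(R\sh_0)$ is a finite combination of the $\sh_\alpha$, because $\sa(R\sh_0)=(\partial_\zeta R)\sh_0$.
\item[(3)] The functions $g_\alpha=\sa^{*\alpha}e^{-|\zeta|^2/2}$ do not depend on $\tau$, and $\Pi g_\alpha=\sh_\alpha/n$, because $\sa g_0=0$ and $\langle\sh_0,g_0\rangle=1$.
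\item[(4)] A Schwartz function $f$ with $\Pi f=0$ equals $\sum\sbb_i^*f_i$, with Schwartz functions $f_i$ and uniform bounds. This is read off from the Hermite coefficients.
\end{itemize}

Write $S=Fe^k$ and $\mathsf F_\tau(\zeta)=F(z/\sqrt k,\tau)\sh_0$. For $|\zeta|\le2k^{1/8}$, this function is bounded, holomorphic in $\tau$, and annihilated by $\sbb$. Let $\chi_k$ be a radial cutoff to this ball, equal to $1$ for $|\zeta|\le k^{1/8}$. For $|\tau|=1$, a change of variables gives
$$\langle S_\tau,B_\tau\rangle=\Big\langle\chi_k\mathsf F_\tau,\ \varpi\sum_jk^{-j/2}U_j\sh_0\Big\rangle+O(k^{-\infty}).$$
Here $\varpi$ is $\exp(q(z)-k\varphi(z/\sqrt k))$ times the volume density, which is $1$ at $z=0$. By Taylor's formula $\varpi\sim\sum k^{-i/2}\varpi_i$, where the $\varpi_i$ are polynomials in $\zeta,\bar\zeta$ and $\varpi_0=1$. The remainders have polynomial growth on the ball.

We seek finite sums $U_j\sh_0=\sum\mathsf x_{j\alpha}\sh_\alpha$ and $G_j=\sum\overline{\mathsf y_{j\alpha}}\,g_\alpha$, with $\mathsf x_{j\alpha},\mathsf y_{j\alpha}\in A^\infty$, such that
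\begin{equation}\label{RH}
\Pi\Big(\sum_{i=0}^j\varpi_iU_{j-i}\sh_0-G_j\Big)=0\qquad(|\tau|=1).
\end{equation}
By (2) and (3), this is a finite set of scalar equations $\mathsf x+\mathsf r=\bar{\mathsf y}/n$, where $\mathsf r$ is known from the earlier steps. Write $o\,\mathsf r=f_++\overline{f_-}$ with $f_\pm\in A^\infty$. Then $\mathsf x=-f_+/o$ and $\mathsf y=of_-$ solve the equation. One additive constant is free, so we may prescribe either $\mathsf y(\sigma)$ or $\mathsf x(\sigma)$. For (a) we require $G_0=g_0$ and $G_j=0$ for $j\ge1$ at $\tau=\sigma$. For (b) we use (1). The case $j=0$ gives the stated $U_0$.

Put $\mathcal L_S(\tau)=\langle\chi_k\mathsf F_\tau,\sum k^{-j/2}G_j\rangle$. This is holomorphic in $\tau$. By (4), the function in parentheses in \eqref{RH} pairs with $\chi_k\mathsf F_\tau$ to $O(k^{-\infty})$, since $\sbb(\chi_k\mathsf F_\tau)$ is bounded and supported in $|\zeta|\ge k^{1/8}$. This proves the main assertion. In case (a),
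$$\mathcal L_S(\sigma)=\pi^{-m}\int\chi_k\,F(\zeta/\sqrt k,\sigma)\,e^{-|\zeta|^2},$$
and the mean value property applies.
\end{proof}

From now on, \emph{negligible} means $O(k^{C-J/2})$ with $C$ independent of $J$. Let $E_j$ be the orthogonal complement of $\hcal_{k,j+1}$ in $\hcal_{k,j}$, and let $\pr_j$ be the projection onto $E_j$. Put $\|s\|_\tau^2=\int_M|s|_h^2e^{-k\tilde\Phi(\cdot,\tau)}\omega^m/m!$.

Decompose $B=\sum_jB^{(j)}$ with $R_\theta^*B^{(j)}=e^{ij\theta}B^{(j)}$, and let $\beta_j=B^{(j)}_1$. Then $B_\tau=\sum\tau^{-j}\beta_j$ for $|\tau|=1$. The $N$-th derivative of $R_\theta^*B$ in $\theta$ is $O(k^{m+N})$, so the modes with $|j|>k^2$ contribute $O(k^{-\infty})$ in total.

\begin{prop}\label{modes}
For $|j|\le k^2$ there is $s_j\in\hcal_{k,j}$ such that $B^{(j)}-\tau^{-j}s_j$ is $O(e^{-ck})$, both at $Y$ and in the norms $\|\cdot\|_\tau$ for $k^{-1}\le|\tau|\le1$. Moreover $\|\beta_j-\pr_js_j\|$ is negligible.
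\end{prop}

\begin{proof}
On $M\times\{0<|\tau|<1\}$, give $L^k\otimes K_M^{-1}$ the additional weight
$$W=(k-k_0)\tilde\Phi+d\log|\tau|^2+|\tau|^2.$$
By lemma \ref{psh} the curvature is positive. On the support of $B$ it dominates $\Omega+\frac i2d\tau\wedge d\bar\tau$, which is a K\"ahler form on $\ucal$. The product measure times $|\tau|^{-2d}$ is a smooth volume form on $\mcal$. So H\"ormander's estimate gives a holomorphic $S$ with $\int|B-S|_h^2e^{-W}=O(e^{-ck})$. Being square integrable near $\vcal$, it extends across $\tau=0$ there. Hence $S=\sum\tau^{-j}s_j$ with $s_j\in\hcal_{k,j}$.

Each difference $\Delta_j=B^{(j)}-\tau^{-j}s_j$ satisfies the same $L^2$ bound, and $\dbar\Delta_j=O(e^{-ck})$. The section $\tau^j\Delta_j$ depends on $\tau$ only through $|\tau|$, so its radial derivative is controlled by $\dbar\Delta_j$. On an annulus of relative width $k^{-2}$, both $|\tau|^j$ and $e^{-k\tilde\Phi}$ vary by bounded factors. Averaging over such an annulus gives the bound in $\|\cdot\|_\tau$.

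For $|\tau|=1$, the local estimate for $\dbar$ on balls of radius $k^{-1/2}$ turns this into a pointwise bound. On the leaf $|e|=1$, and the Cauchy--Pompeiu formula for $\Delta_j/e^k$ gives the bound at $Y$.

Finally, let $s\in\hcal_{k,j+1}$ be a unit vector. Apply proposition \ref{dual} to $\tau^{-j-1}s$, using \eqref{max}. The coefficient of $\tau^{-1}$ in $\langle\tau^{-j-1}s,B_\tau\rangle$ is $\langle s,\beta_j\rangle$, so this number is negligible.
\end{proof}

\section{The generating function}\label{secG}

Let $y\notin V$. We consider two cases, and choose $\sigma$ with $|\sigma|^2=e^{-|u|}$ in both.
\begin{itemize}
\item[(a)] $u\ge0$ and $\mu(y,u)\le T$. Take $Y=(y,\sigma)$. To get $e_\sigma$, multiply the frame of the chart by the exponential of a polynomial of degree two, so that $q_\sigma$ is Hermitian. Put $\gamma=\mu$.
\item[(b)] $h$ is real-analytic, $r\le\delta$, and $-2\log k\le u\le-c/k$. Take $Y$ from lemma \ref{negative} and $e_\sigma=e^{-\Phi(y,u)/2}\mathbf e_y$. Put $\gamma=\sqrt\mu$.
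\end{itemize}
Here $\mu$ and $\nu$ are evaluated at $(y,u)$. Let $d\mathsf p_\sigma$ be the harmonic measure of the disc at $\sigma$. We define
\begin{equation}\label{b}
b(y,u)=\exp\Big(\pm\frac12\int_{S^1}\log\det(1-K_\tau\bar K_\tau)\,d\mathsf p_\sigma\Big)=o(\sigma)^{\mp2},
\end{equation}
with the upper signs in case (a). Note that $b=1$ for $u=0$. Put
$$p_j=(\pi/k)^m\,e^{uj-k\Phi(y,u)}\,(\rho_{k,j}-\rho_{k,j+1})(y).$$
These numbers vanish unless $0\le j\le Ck$. By the next proposition $b=\lim_k\sum_jp_j$, so $b$ does not depend on the charts.

\begin{prop}\label{gen}
For every $N$ there is a periodic function
\begin{equation}\label{phat}
\hat p(\theta)=e^{k\Psi(\theta)}\sum_{j=0}^Jk^{-j/2}Q_j\big(\sqrt k\,\eta(\theta),\theta\big)
\end{equation}
whose Fourier coefficients satisfy $\sum_j|\hat p_j-p_j|=O(k^{-N})$. The $Q_j$ are polynomials in $\eta,\bar\eta$ with coefficients bounded in $C^\infty(S^1)$, and $Q_0$ depends only on $\theta$. For $|\theta|\le\pi$,
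$$\Psi=i\mu\theta-\tfrac12\nu\theta^2+O(\theta^3),\qquad\Re\Psi\le-c\mu\theta^2,$$
and $\eta(0)=0$, $Q_0(0)=b$. With all derivatives in $\theta$,
\begin{equation}\label{small}
\begin{gathered}
\eta=O(\sqrt\mu),\qquad\Psi=\mu(e^{i\theta}-1)+O(\mu\gamma),\\
Q_0=b+O(\gamma),\qquad Q_1=O(\gamma/\sqrt\mu).
\end{gathered}
\end{equation}
Finally, $\log b$ is $O(\mu)$ in case \textup{(a)} and $O(r^2)$ in case \textup{(b)}.
\end{prop}

\begin{proof}
It is enough to show that each $\hat p_j-p_j$ with $|j|\le k^2$ is negligible, since the other coefficients of \eqref{phat} contribute $O(k^{-\infty})$.

When $\mu$ is small, write $Y=(0,w_0,\sigma)$ in an adapted chart, so that $\mu=|w_0|^2+O(|w_0|^4)$. The frame of lemma \ref{normal} is
\begin{equation}\label{frame}
e=e_0\exp\big(f_0+\Xi\cdot Z'+\tfrac12Z'\cdot\Gamma Z'+R(Z')\big).
\end{equation}
Here $2\Re f_0=\varphi_0$ on the leaf, $\Xi$ refers to $e_0$, and $R=O(|Z'|^3)$, with $R=0$ in case (a). The matrix $\Gamma$ is characterized by the condition that $\dot\Xi-\Gamma\dot Z$ is antilinear in $\zeta$. By lemma \ref{near}, $f_0$ is constant up to $O(|w_0|^4)$, while $\Gamma$ and $K$ are constant up to $O(|w_0|)$.

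\smallskip
\emph{Case \textup{(a)}.} Use the beam with normalization (a). Let $s\in E_j$ be a unit vector and $S=\tau^{-j}s$. By proposition \ref{modes}, $\langle s,\beta_i\rangle$ is negligible for $i\ne j$. So $\mathcal L_S-\langle s,\beta_j\rangle$ is negligible on the circle, hence at $\sigma$.

It follows that $s_j$ is negligibly close to the element $s_j^*\in E_j$ that represents the functional $s\mapsto(\tau^{-j}s)(Y)/e(Y)^k$. Therefore
$$(k/\pi)^mp_j=\|s_j^*\|^2=(\tau^{-j}s_j^*)(Y)/e(Y)^k.$$
By \eqref{max} and proposition \ref{modes}, this equals $B^{(j)}(Y)/e(Y)^k$ up to a negligible term. So $p_j$ is, up to such a term, the $j$-th Fourier coefficient of $(\pi/k)^mB(R_\theta Y)/e(Y)^k$.

Where $\chi=1$, this function has the form \eqref{phat}, with
$$e^{\Psi}=e(R_\theta Y)/e(Y),\qquad\eta=z(R_\theta Y),\qquad Q_j=U_j(\cdot,e^{-i\theta}\sigma).$$
The metric is invariant, so $2\Re\Psi=-\varphi(R_\theta Y)\le-c|\eta|^2$.

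Suppose first that $\mu$ is bounded below. Then $|\eta|\asymp|\theta|$ for small $\theta$. For the other $\theta$, the point $R_\theta Y$ stays away from the leaf and $B(R_\theta Y)=O(e^{-ck})$. There we extend $\Psi$ and $\eta$ in any periodic way that keeps $\Re\Psi\le-c\theta^2$. The estimates \eqref{small} are then trivial.

Now let $\mu$ be small. At $R_\theta Y$, lemma \ref{near} gives
$$Z'=\big(0,(e^{i\theta}-1)w_0\big)+O(|w_0|^3).$$
Thus $\chi=1$, $|\eta|\asymp\sqrt\mu\,|\theta|$ and $\eta=O(\sqrt\mu)$. In case (a), $\zeta$ is complex linear in $\dot Z(\sigma)$. So the formula for $\dot\Xi_w$ in lemma \ref{near} shows that the $w$-rows of $\Gamma$ are $O(|w_0|^2)$. Since $e_0$ is invariant, \eqref{frame} gives
$$\Psi=|w_0|^2(e^{i\theta}-1)+O(|w_0|^4).$$
As $K_\sigma=0$, we have $K=O(|w_0|)$. Hence $n$, $o$ and $U_0$ are all $1+O(\mu)$.

For $w_0=0$ we have $K=0$, $z=Z$ and $\varpi_1=-2\Re(\bar\tau\bar w\cdot\II(x))$, because the volume density has no linear term. The function $\varpi_1g_0$ is orthogonal to every $\zeta^\alpha g_0$, so $U_1=0$. By smooth dependence, $U_1=O(|w_0|)$ in general.

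\smallskip
\emph{Case \textup{(b)}.} Use normalization (b), with the $U_j(\cdot,\sigma)$ taken from the Taylor expansion of $\alpha_k$ at $Y$. Put $\mathbf s=e^{-k\Phi(y,u)/2}\mathbf k_y$. We claim that $\|\mathbf s-B_\sigma\|_\sigma$ is negligible.

On a fixed small neighborhood of $Y$ in $M_\sigma$, this follows from \eqref{analytic}. A point outside it is of one of two kinds. Its image in $M$ may be at a fixed distance from $y$. Otherwise it lies at a fixed distance from $\vcal$ and $|\sigma|^2\le1/e$, and then $\tilde\Phi\ge c$ by \eqref{munu}. In both cases $|\mathbf k_y|_h^2e^{-k\tilde\Phi}=O(e^{-ck})$. Since $|\Phi(y,u)|\le C\delta^2$, the claim holds for small $\delta$. The same alternative shows that $Y$ is the global minimum of $D(\cdot,y)+\tilde\Phi$.

Next, every $s\in H^0(M,L^k)$ satisfies
\begin{equation}\label{OT}
|\sigma|^j\,\|\pr_js\|\le Ck^C\|s\|_\sigma\qquad(j\ge0).
\end{equation}
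To see this, apply the Ohsawa--Takegoshi theorem \cite{OT} to the hypersurface $\tau=\sigma$, with the weight $W$, on a Stein Zariski open set where the bundles are trivial. It extends $s$ to a holomorphic $S'$ on $M\times\{0<|\tau|<1\}$ with $\int|S'|_h^2e^{-W}\le Ck^C\|s\|_\sigma^2$. As before, the coefficient of $\tau^{-i}$ in $S'$ lies in $\hcal_{k,i}$. Hence $\tau^j\pr_jS'_\tau$ is holomorphic on the whole disc. Choose by Fubini a circle of radius $1-O(1/k)$, lying at distance at least $c/k$ outside $\sigma$, on which $S'$ has $L^2$ norm at most $Ck^C\|s\|_\sigma$. Cauchy's formula then gives \eqref{OT}.

Apply \eqref{OT} to $s=\mathbf s-\sum_{|i|\le k^2}\sigma^{-i}s_i$. By proposition \ref{modes}, up to negligible terms,
$$\sigma^j\pr_j\mathbf s=\sum_{-k^2\le i\le j}\sigma^{j-i}\pr_js_i=\beta_j.$$
Also $\|\pr_j\mathbf k_y\|^2=(\rho_{k,j}-\rho_{k,j+1})(y)$, and the $\beta_j$ are orthogonal up to negligible terms. So $p_j$ is, up to such a term, the $j$-th Fourier coefficient of $(\pi/k)^m\langle B_{e^{-i\theta}},B_1\rangle$.

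We compute this integral over $M$. Its phase is $\Theta=\log\langle e_{e^{-i\theta}},e_1\rangle_h$. Let $y_\theta\in M$ be the point of the leaf over $e^{-i\theta}$. By lemma \ref{near}, $|y_\theta-y_0|\asymp\sqrt\mu\,|\theta|$. Thus, near $y_0$,
$$\Re\Theta\le-c|\cdot-y_0|^2-c\mu\theta^2.$$

The Hessian of $\log(\mathbf e_y/e_0)$ in $(x,x')$ is $O(r)$, because it vanishes at the center of the chart when $y$ is that center. Since $x'=\sigma w$, the $xx$-block $\Gamma^0$ of $\Gamma_\sigma$ is $O(r)$, and its other blocks are $O(|\sigma|r)=O(|w_0|)$. In particular $K=O(r)$ and $\log b=O(r^2)$. Now \eqref{frame}, with $w=e^{i\theta}x'$, gives
$$\Theta=-|x|^2+\Re(x\cdot\Gamma^0x)-|x'|^2+e^{i\theta}\bar w_0\cdot x'+w_0\cdot\bar x'-|w_0|^2+O(3),$$
where the order is counted in $(x,x',w_0)$.

Let $\Theta_2$ be the Taylor polynomial of $\Theta$ of degree two at $y_0$. For small $\delta$, its real part satisfies the same upper bound as $\Re\Theta$ on all of $\C^m$, with a smaller $c$. Rescale by $\sqrt k$ about $y_0$, and expand $e^{k(\Theta-\Theta_2)}$ and the amplitudes by Taylor's formula. The upper bounds make the remainder negligible, and what is left is a sum of Gaussian integrals.

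The result has the form \eqref{phat}. Here $\Psi$ is the complex critical value of $\Theta_2$, and $\eta$ consists of $\nabla\Theta(y_0)$ and $z(y_0,e^{-i\theta})$. We have $\Re\Psi\le\max\Re\Theta_2\le-c\mu\theta^2$ and $Q_0(0)=|U_0(1)|^2n(1)=b$. The quadratic expression above has critical value $|w_0|^2(e^{i\theta}-1)$, and its Hessian does not depend on $\theta$. Also $U_0=1+O(|w_0|)$. This proves \eqref{small} with $\gamma=\sqrt\mu$.

\smallskip
\emph{The $2$-jet of $\Psi$.} Fix $y$ and an interior value $u\ne0$, and let $k\to\infty$. We have shown that $\sum p_j\to b$, locally uniformly in $u$. Applying this at $u+s/\sqrt k$ gives
$$\sum_jp_j\,e^{s(j-k\mu)/\sqrt k}\longrightarrow b\,e^{\nu s^2/2}\qquad(s\in\mathbb R).$$
Convergence of moment generating functions implies convergence of characteristic functions. Hence
$$\exp\big(k\Psi(s/\sqrt k)-is\sqrt k\,\mu\big)\longrightarrow e^{-\nu s^2/2}$$
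for all real $s$. So $\Psi'(0)=i\mu$ and $\Psi''(0)=-\nu$. The endpoint values of $u$ follow by continuity.
\end{proof}

\section{Calculations near $V$}\label{secV}

Take $N$ large in proposition \ref{gen}. Put $\lambda=k\mu$, and assume that $1\le\ell\le\lambda$. Define $\tilde\xi$ by \eqref{xit} at $(y,u)$, and put
$$\kappa=\sqrt{\nu/\tilde\xi},\qquad\tan(\vartheta/2)=\kappa\tan(\theta/2).$$

\begin{lem}\label{compare}
We have $\tilde\xi=\mu e^{O(\mu)}$, $\kappa=e^{O(\mu)}$ and $\hat p(0)=b+O(\gamma/\sqrt\lambda)$. For $|\theta|\le\pi$,
$$e^{-i\ell\theta}\hat p(\theta)=\hat p(0)\exp\big(k\tilde\xi(e^{i\vartheta}-1)-i\ell\vartheta\big)+O\big(\gamma|\theta|e^{-c\lambda\theta^2}\big).$$
\end{lem}

\begin{proof}
Write $\tilde\xi=te^{2\alpha}$ and $\mu=te^{2\beta}$. Then $\sinh\alpha=\sqrt{\mu/\nu}\,\sinh\beta$. Since $(\log\sinh)'\ge1$, \eqref{munu} gives $\alpha-\beta=O(\mu)$.

By \eqref{small}, the sum in \eqref{phat} equals $b+O(\gamma/\sqrt\lambda)$ at $\theta=0$. It differs from this value by $O(\gamma|\theta|)$ times a power of $1+\lambda\theta^2$.

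The exponents $k\Psi-i\ell\theta$ and $k\tilde\xi(e^{i\vartheta}-1)-i\ell\vartheta$ have the same $2$-jet at $0$, by \eqref{xit}. Their difference is $O(\lambda\gamma)$ in $C^3$, hence $O(\lambda\gamma|\theta|^3)$. Both have real part at most $-c\lambda\theta^2$, and the lemma follows.
\end{proof}

Suppose now that $\mu(y,u)=t$ with $u\ne0$. Then $\lambda=\ell$, $\tilde\xi=t$ and $\kappa=\sqrt{\nu/t}$. Write $\xi=te^{-v}$, $I(v)=v-1+e^{-v}$ and $u_1=\min(|u|,1)$. The first equation in \eqref{xi} reads $tI(v)=tu-\Phi(y,u)$.

\begin{lem}\label{uv}
We have $e^v-1=\kappa(e^u-1)e^{O(tu_1)}$ and $v-u=O(t+r^2)$.
\end{lem}

\begin{proof}
Write $\mu(s)$ and $\nu(s)$ for the values at $(y,s)$. Integrating \eqref{munu}, we get for $s$ between $0$ and $u$
$$\mu(s)=te^{s-u}e^{O(|\mu(s)-t|)},\qquad\nu(s)=\kappa^2te^{s-u}e^{O(|\mu(s)-t|)}.$$
Also $tI(v)=\int_0^u(t-\mu(s))\,ds=\int_0^us\,\nu(s)\,ds$. The second integral gives
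$$I(v)=\kappa^2I(u)\,e^{O(|\mu(0)-t|)}.$$

If $|u|\le1$, then $\mu(0)-t=O(t|u|)$, so $v-u=O(t|u|)$. The function $|e^v-1|/\sqrt{I(v)}$ is smooth and positive, which gives the claim.

If $u\ge1$, then $v\ge c$, and the first integral gives $I(v)=I(u)+O(t)$. So $v=u+O(t)$.

If $u\le-1$, then $I(v)=I(u)e^{O(r^2)}$, so $v=u+O(r^2)$. Thus $e^v-e^u=O(r^2e^u)=O(t)$.
\end{proof}

This lemma and the bounds on $b$ give the stated estimates for $a$ and $\xi$.

\begin{proof}[Proof of the first part of theorem \ref{main1} and of theorem \ref{main2}]
In theorem \ref{main2}, the condition $1\le\ell\le k\mu(y)-1$ puts $u$ in the range of case (b). For a sequence $(p_j)$, let
$$\Sigma_u(p)=|1-e^{-u}|\sum_je^{-u(j-\ell)}p_j,$$
where the sum runs over $j\ge\ell$ if $u>0$, and over $j<\ell$ if $u<0$. The quantity we want, $\rho_{k,\ell}$ or $\rho_k-\rho_{k,\ell}$, equals
$$(k/\pi)^m\,e^{-\ell I(v)}\,\Sigma_u(p)/|1-e^{-u}|.$$
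With $p_j^0=e^{-\ell}\ell^j/j!$, the corresponding Poisson tail, $P(\ell,k\xi)$ or $1-P(\ell,k\xi)$, equals
$$e^{-\ell I(v)}\,\Sigma_v(p^0)/|1-e^{-v}|.$$
So it is enough to prove that
\begin{equation}\label{goal}
\Sigma_u(p)=\frac b\kappa\,\Sigma_v(p^0)\big(1+O(\gamma/\sqrt\ell)\big).
\end{equation}
Indeed, $\gamma/\sqrt\ell$ is $\sqrt\ell/k$ in case (a) and $k^{-1/2}$ in case (b).

We have $p_j^0\le C\ell^{-1/2}$, with a matching lower bound for $|j-\ell|\le\sqrt\ell$. Hence $\Sigma_v(p^0)\asymp\min(u_1,\ell^{-1/2})$. For both signs of $u$,
$$\Sigma_u(p)=\frac1{2\pi}\int_{-\pi}^\pi e^{-i\ell\theta}\hat p(\theta)\,\mathsf m_u(\theta)\,d\theta+O(u_1k^{-N}),$$
where
$$\mathsf m_u(\theta)=\Big(1+\frac{1-e^{-i\theta}}{e^u-1}\Big)^{-1},\qquad|\mathsf m_u|\asymp\frac{u_1}{u_1+|\theta|}.$$
By lemma \ref{uv},
$$\frac{1-e^{-i\vartheta}}{e^v-1}=\frac{1-e^{-i\theta}}{e^u-1}\big(1+O(t(|\theta|+u_1))\big).$$
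Therefore $\kappa\,\mathsf m_u(\theta)\,d\theta=(1+O(t|\theta|))\,\mathsf m_v(\vartheta)\,d\vartheta$. Insert lemma \ref{compare} and change variables to $\vartheta$. The main term is $\hat p(0)\kappa^{-1}\Sigma_v(p^0)$, and the error is at most
$$C\gamma\int\frac{u_1|\theta|}{u_1+|\theta|}\,e^{-c\ell\theta^2}d\theta\le C\gamma\,\ell^{-1/2}\min(u_1,\ell^{-1/2}).$$
This proves \eqref{goal}.

For $\ell=1$ and $u<0$, lemma \ref{negative} gives $\Phi(y,u)=-D_V+t+O(t^2)$. Then \eqref{xi} gives
$$k\xi=kD_V+u-v+O(1/k)=kD_V+O(r^2).$$
This is the last formula of theorem \ref{main2} when $k\mu(y)\ge2$. For $k\mu(y)<2$ it follows from corollary \ref{cor1}, which uses only theorem \ref{main1}.
\end{proof}

\begin{proof}[Proof of the second part of theorem \ref{main1}]
Here $P(\ell,k\tilde\xi)\ge P(\ell,\ell)\ge\frac12$, so an additive estimate is enough. By lemma \ref{far} we may assume that $\mu(y)\le T$. Take $u=0$, so that $b=1$ and $\gamma=\mu$. We have
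$$\sum_{j\ge\ell}\hat p_j=\frac12\hat p(0)+\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-\pi}^\pi\frac{e^{-i\ell\theta}\hat p(\theta)}{1-e^{-i\theta}}\,d\theta.$$
The map $\theta\mapsto\vartheta$ is odd, and
$$\frac{d\theta}{1-e^{-i\theta}}=(1+O(\mu|\theta|))\frac{d\vartheta}{1-e^{-i\vartheta}}.$$
So lemma \ref{compare} gives $\rho_{k,\ell}/\rho_k=P(\ell,k\tilde\xi)+O(\sqrt\lambda/k)$. This settles the range $\lambda\le C_0\ell$, for any fixed $C_0$.

Choose $C_0$ so that $\lambda>C_0\ell$ implies $\min(\lambda,k\tilde\xi)\ge2\ell$. By \eqref{small}, the periodic function $\mathcal E=\hat p-\exp(\lambda(e^{i\theta}-1))$ satisfies
$$|(\partial_\theta-i\lambda)^4\mathcal E|\le C\mu\lambda^2e^{-c\lambda\theta^2}.$$
Its Fourier coefficients with $j<\ell$ are therefore $O(\mu\lambda^{-2})$. Summing over $0\le j<\ell$ gives $\rho_{k,\ell}/\rho_k=P(\ell,\lambda)+O(1/k)$. Finally,
\[|P(\ell,\lambda)-P(\ell,k\tilde\xi)|\le C\mu\lambda e^{-c\lambda}=O(1/k).\qedhere\]
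\end{proof}

\begin{proof}[Proof of corollary \ref{cor1}]
From $x\partial_xP(\ell,x)=\ell e^{-x}x^\ell/\ell!$ we get
$$x\partial_xP\le\min(\ell P,C\sqrt\ell),\qquad x^2\partial_xP\le C\ell^{3/2}.$$
If $\mu(y)<t$, both statements follow from the first inequality, since $a$ and $\xi/r^2$ are $e^{O(t)}$.

If $\mu(y)\ge t$, the second inequality gives $P(\ell,k\tilde\xi)-P(\ell,kr^2)=O(\ell^{3/2}/k)$. Here we use $\tilde\xi=r^2e^{O(r^2)}$ when $\mu(y)\le T$, and $r\ge c$ otherwise. As $P(\ell,k\tilde\xi)\ge\frac12$, this error is also relative when $\ell\le\sqrt k$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor2}]
By the probabilistic Poincar\'e--Lelong formula \cite{SZZ,S1}, we have $\mathbf Z_{k,\ell}=\frac k\pi\omega+\frac i{2\pi}\ddbar\log\rho_{k,\ell}$. By theorem \ref{main1}, $\log\rho_{k,\ell}-\log\mathcal P_{k,\ell}$ is constant up to $O(\sqrt\ell/k)$.
\end{proof}

\section{Calculations in the neck}\label{secN}

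\begin{proof}[Proof of theorem \ref{main3}]
Decreasing $A_k$, we may assume that $A_k\le\log k$. Let $\mathcal K_n$ be the set of metrics for which the supremum is at most $n$ for all $k\ge n$. It is closed, and we show that it has empty interior.

Real-analytic metrics are dense, since the Fubini--Study approximations converge in $C^\infty$ \cite{Ze}. So if the interior is not empty, there are an analytic metric $h$ and an integer $N\ge2$ such that $he^{-\phi}\in\mathcal K_n$ whenever $\|\phi\|_{C^N}$ is small.

Fix $x_0\in V$. Let $y$ lie on a geodesic normal to $V$ at $x_0$, with $kr^2=\frac12A_k\log k$, and let $x_1$ be the midpoint. Let $\chi_k\ge0$ be a bump function of radius $k^{-2}$ at $x_1$, with $\int\chi_k\ge ck^{-4m}$. Put $\Delta=\operatorname{tr}_\omega\frac i2\ddbar$, and solve $(k-\Delta)\phi=\chi_k$. Elliptic estimates give $\|\phi\|_{C^N}\le k^{N'}$, with $N'$ independent of $k$. Put $s_0=k^{-N'-2}$.

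Let $g(s)$ be the off-diagonal Bergman kernel of $he^{-s\phi}$ at $(y,x_0)$, written in frames that have norm one for $h$. It is obtained by inverting the Gram matrix for the density
$$e^{-ks\phi}\big(\omega+\tfrac{is}2\ddbar\phi\big)^m/\omega^m=1-s\chi_k+O(s^2).$$
For complex $|s|\le s_0$ this density is $1+O(1/k)$. So $g$ is holomorphic and $O(k^m)$ on that disc.

The peak section at $x_0$ is orthogonal to $\hcal_{k,1}$. Hence $1-\rho_{k,1}/\rho_k$ at $y$ is at least the squared modulus of the normalized kernel at $(y,x_0)$. For real $|s|\le s_0$ the metric lies in $\mathcal K_n$, and $kr^2$ changes by $o(1)$. Therefore $|g(s)|\le Ck^me^{-kr^2/2}$ on the real diameter. By the two-constants theorem, $|g|\le Ck^me^{-3kr^2/8}$ for $|s|\le cs_0$. So
$$|g'(0)|\le Ck^{m+N'+2}e^{-3kr^2/8}.$$

On the other hand, if $\Pi_k$ is the Bergman kernel of $h$, then
$$g'(0)=\int_M\Pi_k(y,x)\,\Pi_k(x,x_0)\,\chi_k(x)\,\frac{\omega^m}{m!}.$$
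By \eqref{analytic}, the product of the two kernels is constant up to a factor $1+o(1)$ on the support of $\chi_k$. Its modulus there is $(k/\pi)^{2m}e^{-kr^2/4}(1+o(1))$. Thus $|g'(0)|\ge ck^{-2m}e^{-kr^2/4}$. The two bounds give $kr^2=O(\log k)$, which contradicts $A_k\to\infty$.
\end{proof}

\end{document}
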